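\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rigidity of well-behaved Beurling systems]{Rigidity of well-behaved Beurling systems\\ of rational integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

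\begin{abstract}
We show that sufficiently regular integers force the Riemann hypothesis for Beurling systems whose generalized primes are rational integers. If $N(x)=ax+O(2^{c\log x/\log\log x})$ with $c<1$, that is, if the remainder stays below the maximal order of the divisor function, then the zeta function of the system has exactly the zeros of Riemann's zeta function in $\Re s>0$. For remainders of power size, the maximal number of factorizations of an integer and the real zeros together determine a zero-free half-plane, which we show to be optimal under RH. We also obtain a new uncertainty principle for $[\alpha,\beta]$-systems contained in $\N$, and we classify the systems of rational integers with bounded remainder.
\end{abstract}

\maketitle

\section{Introduction}

The positive integers factor uniquely and are counted by $x+O(1)$. How much of the Riemann hypothesis (RH) follows from properties of this kind? Beurling's generalized numbers were designed for such questions, and the answers obtained so far are mostly counterexamples. In this paper we give a positive answer for the systems whose zeta function is an ordinary Dirichlet series.

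A \emph{Beurling system} is given by a sequence $\MP$ of real numbers $1<p_1\le p_2\le\dots$ tending to infinity. Its generalized integers are the formal products of the $p_j$. We write $N_\MP$, $\psi_\MP$ and $\zeta_\MP$ for the integer-counting function, the Chebyshev function and the zeta function; see \cite{DZ}. Following Hilberdink \cite{Hi05}, we speak of an \emph{$[\alpha,\beta]$-system} if $\alpha$ and $\beta$ are the least non-negative numbers such that, for some $a>0$ and all $\eps>0$,
\[
\psi_\MP(x)=x+O_\eps(x^{\alpha+\eps}),\qquad N_\MP(x)=ax+O_\eps(x^{\beta+\eps}).
\]
\emph{All systems in this paper are assumed to have $\beta<1$.}

Hilberdink proved that $\max\{\alpha,\beta\}\ge1/2$. Diamond, Montgomery and Vorhauer \cite{DMV} showed that $\beta<1$ does not even imply $\alpha<1$, and they left open whether a smaller remainder might imply RH. Broucke, Debruyne and R\'ev\'esz \cite{BDR} constructed $[\alpha,\beta]$-systems for all $\alpha<1$ and $1/2\le\beta<1$, and suggested that Hilberdink's inequality is the only constraint. Assuming RH, they also deleted rational primes to obtain systems with $1/2<\alpha<2/3$ and $\beta\le2\alpha/(\alpha+2)<1/2$.

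\medskip

We call a system \emph{integral} if its generalized primes are rational integers. They may be composite, and they may be repeated. Examples are the ideal norms in a number field and the free subsemigroups of $\N$. Zero-density theorems for integral systems were proved by R\'ev\'esz \cite{Re} and by R\'ev\'esz and Pintz \cite{RP}. Recently Pintz \cite[Cor.~2]{Pi} treated integral systems with $\beta=0$ that satisfy the Ramanujan condition, and deduced from the classical Lindel\"of hypothesis that they satisfy the density hypothesis for $\Re s>3/4$. Under a somewhat stronger condition on the remainder, our main theorem locates all zeros.

\begin{theorem}\label{th:main}
Let $\MP$ be an integral system such that
\begin{equation}\label{eq:wigert}
N_\MP(x)=ax+O\bigl(2^{c\log x/\log\log x}\bigr)
\end{equation}
for some $a>0$ and $0\le c<1$. Then $\MP$ differs from the set of rational primes in only $O_\eps(x^\eps)$ elements up to $x$. Consequently $\zeta_\MP(s)/\zeta(s)$ is holomorphic and zero-free for $\Re s>0$, and $\psi_\MP(x)=\psi(x)+O_\eps(x^\eps)$.
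\end{theorem}

Thus RH for $\zeta$ implies RH for all these systems. A proof of RH, with a formal verification, was announced in November 2026 \cite{Al}. Theorem~\ref{th:main} does not use it, and we state RH as a hypothesis wherever it is needed.

The limiting case $c=1$ of \eqref{eq:wigert} corresponds to Wigert's maximal order of the divisor function \cite[Th.~2.11]{MV}. To explain its role we attach two more exponents to an integral system. Let $r(n)$ be the number of generalized integers with value $n$, and put
\[
\kappa=\limsup_{n\to\infty}\frac{\log^+ r(n)\,\log\log n}{\log2\,\log n}.
\]
If $r(n)\le1$ for all $n$, then $\kappa=0$. Next, let $\MB$ be the set of rational primes that do not occur in $\MP$. Let $\MQ$ be the multiset that remains when one copy of each rational prime occurring in $\MP$ is removed from $\MP$. With $B(x)$ and $Q(x)$ the corresponding counting functions, put
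\[
\theta=\inf\{\sigma\ge0:\ B(x)+Q(x)\ll x^\sigma\}.
\]
We have $0\le\theta\le1$, and Theorem~\ref{th:main} asserts that $\theta=0$. The zeros of $\zeta_\MP$ and $\zeta$ coincide in $\Re s>\theta$. We exclude $\theta=1$ and $0<\theta<1$ by two separate results.

\begin{theorem}\label{th:kappa}
If an integral system has $\kappa<1$, then $\theta<1$. More precisely, either $\theta\le\max\{\beta,\kappa\}$, or $\theta$ is a real zero of $\zeta_\MP$.
\end{theorem}

\begin{theorem}\label{th:theta}
If an integral system has $\theta<1$, then
\[
\beta\ge\frac{\theta(1-\theta)}{4-2\theta}.
\]
\end{theorem}

For instance, if $\beta\le1/2$ and $\kappa\le1/2$, then RH for $\zeta_\MP$ follows from RH for $\zeta$ and the absence of \emph{real} zeros in $(1/2,1)$. The two theorems also show that Hilberdink's inequality is not the only constraint on subsemigroups of $\N$.

\begin{corollary}\label{cor:region}
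Assume RH. Every integral $[\alpha,\beta]$-system with $\kappa\le1/2$ has $\alpha<1$. If $\alpha>1/2$, it satisfies $\beta\ge\alpha(1-\alpha)/(4-2\alpha)$.
\end{corollary}

\begin{corollary}\label{cor:bounded}
An integral system satisfies $N_\MP(x)=ax+O(1)$ with $a>0$ if and only if $\MP$ consists of all but finitely many rational primes, each taken once.
\end{corollary}

The closest earlier rigidity theorems concern remainders that are essentially bounded. Lagarias \cite{La} classified the integral systems whose gaps are bounded above and below. Hilberdink \cite{Hi12} reached the conclusion of Corollary~\ref{cor:bounded} for real generalized primes when $N_\MP(x)-ax$ is periodic. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT} proved the analogue of that corollary for completely multiplicative functions. In the opposite direction, Pavlenkov \cite{Pa} found a non-integral system with $N_\MP(x)=x+o(\log x)$, disproving a conjecture of Beurling.

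Our last result shows that Theorem~\ref{th:kappa} is sharp. The exponent $\kappa$ cannot be replaced by a smaller one, the condition $\kappa<1$ cannot be relaxed, and the real zero can occur anywhere in $(1/2,1)$.

\begin{theorem}\label{th:examples}
Assume RH.
\begin{enumerate}
\item For each $1/2<c\le1$ there is a system consisting of rational primes, each taken at most twice, with $\alpha=\theta=\kappa=c$ and $\beta\le c/2$, whose zeta function has no real zero in $(c/2,1)$.
\item For each $1/2<c<1$ there is a set of rational primes with $\alpha=\theta=c$, $\beta\le c/2$ and $\zeta_\MP(c)=0$.
\end{enumerate}
\end{theorem}

Part (2) improves the exponent $2\alpha/(\alpha+2)$ of \cite{BDR} to $\alpha/2$, in the full range $1/2<\alpha<1$. We do not prove that the condition $c<1$ in Theorem~\ref{th:main} is itself necessary, and our rigidity results say nothing about non-integral systems; see Remark~\ref{rem:open}.

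The mechanism is as follows. To have a density and a power saving, a system must replace the primes it deletes by new generators of about the same size, unless it is a thin perturbation of the rational primes. In $\N$ such replacements create many multiplicative relations, and these force $r(n)$ to be occasionally as large as the divisor function. A thin perturbation, on the other hand, creates Fourier coefficients at rational frequencies which later generators are too sparse to cancel.

Section~\ref{sec:prelim} collects some basic facts. Theorem~\ref{th:kappa} is proved in Section~\ref{sec:kappa}. Theorems~\ref{th:theta} and~\ref{th:main} and the corollaries are proved in Section~\ref{sec:theta}, and the examples are constructed in Section~\ref{sec:examples}.

We write $s=\sigma+\I t$ and $e(x)=\e^{2\pi\I x}$. The distance from $x$ to $\Z$ is $\|x\|$, the divisor function is $\tau$, and $\PP$ is the set of rational primes. Implied constants may depend on the system and on fixed parameters such as $\eps$.

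\section{The perturbation factor}\label{sec:prelim}

Let $\MP$ be an integral system. We put
\[
H(s)=\frac{\zeta_\MP(s)}{\zeta(s)}=\prod_{p\in\MB}(1-p^{-s})\prod_{q\in\MQ}(1-q^{-s})^{-1}=\sum_{d=1}^\infty\frac{h(d)}{d^s}.
\]
The coefficients $h(d)$ are integers, and $r=1*h$. For $\sigma>\theta$ the products and the series converge absolutely, and $H(s)\ne0$. Each element of $\MB$ or $\MQ$ changes the Chebyshev function by at most $\log x$, so
\begin{equation}\label{eq:psi}
\psi_\MP(x)=\psi(x)+O(x^{\theta+\eps}).
\end{equation}

The function $(s-1)\zeta_\MP(s)$ is holomorphic for $\sigma>\beta$ and equals $a$ at $s=1$. Since $(s-1)\zeta(s)$ has no zeros in $(0,1]$, the function $H$ is holomorphic near every point of $(\beta,1]$, and $H(1)=a$. Considering $\zeta_\MP'/\zeta_\MP$, we also see that a zero $\rho$ of $\zeta_\MP$ with $\Re\rho>\beta$ forces $\alpha\ge\Re\rho$.

Cancellation between $\MB$ and $\MQ$ cannot improve the absolute convergence of $H$.

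\begin{lemma}\label{lem:abscissa}
If $\sigma>0$ and $\sum_d|h(d)|d^{-\sigma}<\infty$, then $\theta\le\sigma$.
\end{lemma}

\begin{proof}
For $p\in\MB$ we have $r(p)=0$, so $h(p)=-1$. Hence $\sum_{p\in\MB}p^{-\sigma}<\infty$. The Dirichlet series
\[
\prod_{q\in\MQ}(1-q^{-s})^{-1}=H(s)\prod_{p\in\MB}(1-p^{-s})^{-1}
\]
is therefore a product of two series that converge absolutely at $\sigma$. Its coefficients are non-negative and at least the multiplicities in $\MQ$. Thus $\sum_{q\in\MQ}q^{-\sigma}<\infty$.
\end{proof}

\section{The case $\kappa<1$}\label{sec:kappa}

If the generalized primes are multiplicatively independent, a rank count shows that $Q(x)\le B(x/2)$. Arguments of this type go back at least to \cite{La}. The following lemma shows that the inequality survives, with a power-saving error, as long as $r(n)$ stays below the divisor bound.

\begin{lemma}\label{lem:relations}
Suppose that $\kappa<\infty$, and let $0<\eta<1/2$. Then, for $x\ge2$,
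\[
Q(x)\le B(x/2)+O\bigl(B(x^{1-\eta})\log^2x+x^{(\kappa+\eta)(1+2\eta)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $x$ be large and $z=x^{1-\eta}$. Call a prime of $\MB$ \emph{large} if it exceeds $z$, and \emph{small} otherwise. As $z>\sqrt x$, an element $q\le x$ of $\MQ$ has at most one large prime factor $p$, counted with multiplicity. Moreover $p\le x/2$, because $p$ is not itself a generalized prime.

Sort the elements $q\le x$ of $\MQ$ that have a large prime factor into classes according to that factor. Split each class into disjoint pairs $(q,q')$, discarding at most one element per class. For each $q\le x$ in $\MQ$ without a large prime factor, form the pair $(q,1)$. This gives $K$ pairs, where
\[
2K\ge Q(x)-B(x/2),\qquad K\le N_\MP(x)\ll x.
\]
The least common multiple of each pair is at most $x^2/z=x^{1+\eta}$. It suffices to prove that $K\le x^{(\kappa+\eta)(1+2\eta)}$ under the assumption that $K\ge2$ and $K>B(z)\log^2x$.

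Choose one entry from every pair and multiply the chosen entries. There are $2^K$ choices $\omega$, and we denote the products by $m_\omega$. The exponent of a large prime in $m_\omega$ does not depend on $\omega$. The exponent of a small prime lies between $0$ and $2K\log x$. So the exponents of the primes of $\MB$ in $m_\omega$ can be prescribed in at most
\[
(1+2K\log x)^{B(z)}=\exp\bigl(O(K/\log x)\bigr)
\]
ways. Hence there is a set $\Omega$ of $2^{(1+o(1))K}$ choices on which all these exponents are constant.

Let $n$ be the least common multiple of the $m_\omega$ with $\omega\in\Omega$. Then $n\le Y$, where $Y=x^{(1+\eta)K}$. For $\omega\in\Omega$, the integer $n/m_\omega$ has no prime factor in $\MB$. It is therefore a product of generalized primes that do not belong to the multiset $\MQ$. In this way every $\omega\in\Omega$ yields a generalized integer with value $n$. These are distinct, since they involve different elements of $\MQ$. By the definition of $\kappa$, and since $\log\log Y\ge\log K$,
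\[
(1+o(1))K\le\frac{\log r(n)}{\log2}\le(\kappa+\eta)\frac{\log Y}{\log\log Y}\le(\kappa+\eta)(1+\eta)\frac{K\log x}{\log K}.
\]
For large $x$ this gives $\log K\le(\kappa+\eta)(1+2\eta)\log x$.
\end{proof}

The factor $1/2$ in $B(x/2)$ makes the deleted primes outweigh the inserted ones. This allows us to apply Landau's theorem.

\begin{proof}[Proof of Theorem~\ref{th:kappa}]
We may assume that $\theta>\max\{\beta,\kappa\}$. Apply Lemma~\ref{lem:relations} with $\eta$ so small that $(\kappa+\eta)(1+2\eta)<\theta$. Since $B(x^{1-\eta})\ll x^{(1-\eta)\theta+\eps}$, there are $0<\lambda<\theta$ and $C>0$ such that
\begin{equation}\label{eq:QB}
Q(x)\le B(x/2)+Cx^\lambda\qquad(x\ge1).
\end{equation}
In particular, $\sum_{p\in\MB}p^{-\sigma}=\infty$ for $\sigma<\theta$. Put $D(x)=B(x)-Q(x)+Cx^\lambda$. By \eqref{eq:QB} we have $D(x)\ge B(x)-B(x/2)\ge0$, and so, for $0<\sigma<\theta$,
\[
\int_1^\infty D(x)x^{-\sigma-1}\dif x\ge\frac{1-2^{-\sigma}}{\sigma}\sum_{p\in\MB}p^{-\sigma}=\infty.
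\]
For $\sigma>\theta$ the integral converges, and
\[
s\int_1^\infty D(x)x^{-s-1}\dif x=\sum_{p\in\MB}p^{-s}-\sum_{q\in\MQ}q^{-s}+\frac{Cs}{s-\lambda}=-\log H(s)+A(s),
\]
where $A$ is holomorphic for $\sigma>\max\{\lambda,\theta/2\}$.

Landau's theorem \cite[Lem.~15.1]{MV} states that the Mellin transform of a non-negative function is singular at its abscissa of convergence. Thus $\log H$ has no holomorphic continuation to a neighborhood of $\theta$. But $H$ is holomorphic there, because $\beta<\theta\le1$. It follows that $H(\theta)=0$. As $H(1)=a\ne0$, we conclude that $\theta<1$ and $\zeta_\MP(\theta)=0$.
\end{proof}

\section{The case $\theta<1$}\label{sec:theta}

Throughout this section we assume $\theta<1$. We put $E(n)=N_\MP(n)-an$ and
\[
g(k)=\sum_{m=1}^\infty\frac{h(km)}{m}.
\]
Since $\sum_n|h(n)|\tau(n)/n<\infty$, M\"obius inversion gives
\begin{equation}\label{eq:inversion}
h(d)=\sum_{m=1}^\infty\frac{\mu(m)}{m}\,g(dm).
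\end{equation}
The numbers $g(k)/k$ are the classical Wintner coefficients in the Ramanujan expansion of $r$. Coefficients of this kind also govern the variance of sifted sets in short intervals; see for example \cite{Av}. Here we need to detect them at a scale polynomial in $k$, without any regularity assumption on $\MB$ or $\MQ$.

Fix a smooth function $W\ge0$ supported in $[1,2]$ with $\int W=1$. For $k\ge2$ and $X\ge4$, define
\[
S_k(X)=\sum_n(r(n)-a)W(n/X)e(n/k).
\]

\begin{lemma}\label{lem:fourier}
Let $Z\ge2$ and $X\ge Z^2$. Then
\begin{align}
\sum_{Z\le k<2Z}\Bigl|\frac kXS_k(X)\Bigr|^2&\ll\max_{n\le2X}|E(n)|^2,\label{eq:upper}\\
\sum_{Z\le k<2Z}\Bigl|g(k)-\frac kXS_k(X)\Bigr|&\ll Z^2X^{\theta-1+\eps}.\label{eq:approx}
\end{align}
\end{lemma}

\begin{proof}
As $r(n)-a=E(n)-E(n-1)$, summation by parts gives
\begin{equation}\label{eq:parts}
\begin{split}
S_k(X)={}&\bigl(1-e(1/k)\bigr)\sum_nE(n)W\Bigl(\frac nX\Bigr)e\Bigl(\frac nk\Bigr)\\
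&+e(1/k)\sum_nE(n)\Bigl(W\Bigl(\frac nX\Bigr)-W\Bigl(\frac{n+1}X\Bigr)\Bigr)e\Bigl(\frac nk\Bigr).
\end{split}
\end{equation}
The points $1/k$ are $(2Z)^{-2}$-spaced modulo $1$. The large sieve inequality \cite{MV73} therefore yields
\[
\sum_{Z\le k<2Z}\Bigl|\sum_{n\le2X}b_ne(n/k)\Bigr|^2\ll(X+Z^2)\sum_{n\le2X}|b_n|^2
\]
for arbitrary $b_n$. Applying this to both sums in \eqref{eq:parts}, we get
\[
\sum_{Z\le k<2Z}|S_k(X)|^2\ll(X+Z^2)(Z^{-2}+X^{-2})X\max_{n\le2X}|E(n)|^2,
\]
which proves \eqref{eq:upper}.

For $Y>0$ we have $\sum_mW(m/Y)=Y+O(\min\{1,Y\})$. By Poisson summation,
\[
\sum_mW(m/Y)e(m\xi)\ll\min\{\|\xi\|^{-1},Y^{-1}\|\xi\|^{-2}\}\qquad(\xi\notin\Z),
\]
and the sum vanishes if $Y<1/2$. Insert $r=1*h$ into $S_k(X)$ and use these estimates with $Y=X/d$ and $\xi=d/k$. The term containing $a$ is $O(Z^2/X)=O(1)$. Hence
\[
S_k(X)-\frac Xkg(k)\ll1+\sum_{k\mid d}|h(d)|\min\Bigl\{1,\frac Xd\Bigr\}+\sum_{\substack{d\le2X\\k\nmid d}}|h(d)|\min\Bigl\{\frac1{\|d/k\|},\frac{d}{X\|d/k\|^2}\Bigr\}.
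\]

We now sum over $Z\le k<2Z$. The first term contributes $O(Z)$. The second contributes at most $\sum_d|h(d)|\tau(d)\min\{1,X/d\}\ll X^{\theta+\eps}$. In the third, write $d\equiv j\pmod k$ with $0<|j|\le k/2$, so that $\|d/k\|=|j|/k$. If $j\ne d$, then $k$ divides the non-zero integer $d-j$, which leaves $O(X^{\eps/3})$ values of $k$ for given $d$ and $j$. These terms contribute
\[
\ll X^{\eps/3}\sum_{d\le2X}|h(d)|\sum_{0<|j|\le Z}\frac Z{|j|}\ll ZX^{\theta+\eps}.
\]
For $j=d$ we use the second entry of the minimum and obtain $O\bigl(Z^3X^{-1}\sum_d|h(d)|/d\bigr)=O(Z)$. Multiplying by $k/X\ll Z/X$ gives \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:theta}]
We may assume $\theta>0$. Fix $0<\lambda<\theta$ and put $A=(2-\lambda)/(1-\theta)>2$. We claim that
\begin{equation}\label{eq:claim}
\theta\le2A\beta.
\end{equation}
The theorem follows from this on letting $\lambda\to\theta$.

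Suppose that \eqref{eq:claim} fails, and choose $\sigma$ with $\max\{\lambda,2A\beta\}<\sigma<\theta$. For $k\ge2$, let $Z$ be the power of $2$ with $Z\le k<2Z$, and set
\[
u(k)=kZ^{-A}S_k(Z^A),\qquad v(k)=g(k)-u(k).
\]
Lemma~\ref{lem:fourier} with $X=Z^A$ gives
\[
\sum_{Z\le k<2Z}|u(k)|^2\ll Z^{2A\beta+\eps},\qquad\sum_{Z\le k<2Z}|v(k)|\ll Z^{\lambda+\eps}.
\]
Consequently
\begin{equation}\label{eq:uv}
\sum_{k\ge2}\bigl(|u(k)|^2+|v(k)|\bigr)\tau(k)k^{-\sigma}<\infty.
\end{equation}

For $d\ge2$, formula \eqref{eq:inversion} gives $|h(d)|\le h_1(d)+h_2(d)$, where
\[
h_1(d)=\sum_m\frac{|u(dm)|}m,\qquad h_2(d)=\sum_m\frac{|v(dm)|}m.
\]
Since $\sigma<1$, we have $h_2(d)\le\sum_m|v(dm)|m^{-\sigma}$. By the Cauchy--Schwarz inequality,
\[
h_1(d)^2\le\zeta(2-\sigma)\sum_m|u(dm)|^2m^{-\sigma}.
\]
Now we use that $h(d)$ is an integer. Either $|h(d)|\le2h_2(d)$, or $|h(d)|\le h(d)^2\le4h_1(d)^2$. So \eqref{eq:uv} implies that $\sum_d|h(d)|d^{-\sigma}<\infty$. By Lemma~\ref{lem:abscissa} we get $\theta\le\sigma$, a contradiction.
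\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The hypothesis gives $\beta=0$. It also gives $\kappa\le c<1$, because $r(n)=a+E(n)-E(n-1)$. Theorem~\ref{th:kappa} shows that $\theta<1$, and then Theorem~\ref{th:theta} shows that $\theta=0$. The remaining assertions follow from Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
By RH, \eqref{eq:psi} and Theorem~\ref{th:kappa}, we have $\alpha\le\max\{1/2,\theta\}<1$. Suppose that $\alpha>1/2$, so that $\theta\ge\alpha>\kappa$. If $\theta\le\beta$, then $\beta\ge\alpha$ and we are done. Otherwise $\zeta_\MP(\theta)=0$, hence $\alpha=\theta$, and Theorem~\ref{th:theta} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Sufficiency follows by inclusion and exclusion. Conversely, suppose that $E$ is bounded. Then $\theta=0$ by Theorem~\ref{th:main}. For fixed $k\ge2$, \eqref{eq:approx} and \eqref{eq:parts} give
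\[
\lim_{X\to\infty}\frac1X\sum_nE(n)W(n/X)e(n/k)=\frac{g(k)}{k(1-e(1/k))}.
\]
The denominator has modulus at most $2\pi$, so Bessel's inequality yields $\sum_k|g(k)|^2<\infty$. By \eqref{eq:inversion},
\[
|h(d)|^2\le\zeta(2)\sum_{k\ge d}|g(k)|^2\to0\qquad(d\to\infty).
\]
Thus $H$ is a Dirichlet polynomial, and $\MB$ is finite.

If some $n$ had two factorizations, we would have $r(n^j)\ge j+1$ for all $j$. Since $r$ is bounded, the generalized primes are multiplicatively independent. The exponent vectors of the elements of $\MQ$ at the primes of $\MB$ are then linearly independent, and so $\MQ$ is finite as well.

Regard the $p^{-s}$, $p\in\PP$, as independent variables. For $q\in\MQ$, the polynomial $1-q^{-s}$ divides $\prod_{p\in\MB}(1-p^{-s})$. It is therefore a product of some of these irreducible factors. As it has only two terms, it equals one of them. This means $q\in\MB$, which is impossible. Hence $\MQ$ is empty.
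\end{proof}

\section{Systems with zeros off the critical line}\label{sec:examples}

We assume RH throughout this section. We use two standard consequences \cite[Cor.~13.14, Ths.~13.18 and 13.23]{MV}. For small $\eps>0$ and $\sigma\ge1/2+\eps$,
\begin{equation}\label{eq:RH}
\zeta(s)-\frac1{s-1},\ \ \frac1{\zeta(s)}\ll(|t|+2)^\eps,\qquad\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\ll\bigl(\log(|t|+3)\bigr)^{1-\eps}.
\end{equation}
As in \cite{DMV,BDR}, we first build a template and then discretize it at random. Our templates give fractional multiplicities $1+w(p)$ to the rational primes.

Fix $1/2<c\le1$. We call $w\colon\PP\to\R$ \emph{admissible} if $|w(p)|\le p^{c-1}$ and the function
\[
F(s)=\prod_p(1+w(p)p^{-s})=\sum_df(d)d^{-s}
\]
extends holomorphically to $\sigma>c-1/2$, with $F(1)\ne0$ and $F(s)\ll(|t|+2)^\eps$ for $\sigma\ge c-1/2+\eps$ and every $\eps>0$. Note that $|f(d)|\le d^{c-1}$. The first lemma follows the method of Montgomery and Vaughan for squarefree numbers \cite{MV81}.

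\begin{lemma}\label{lem:template}
If $w$ is admissible, then $N_0(x)=\sum_{n\le x}(1*f)(n)$ satisfies
\[
N_0(x)=F(1)x+O(x^{c/2+\eps}).
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is half an odd integer. Let $D=\sqrt x+O(1)$ also be half an odd integer, and put $F_D(s)=\sum_{d\le D}f(d)d^{-s}$ and $T=F-F_D$. Then
\[
\sum_{d\le D}f(d)\lfloor x/d\rfloor=F_D(1)x+O(x^{c/2}).
\]
Let $1/2+\eps\le\sigma\le2$ and $|t|\le x$. The truncated Perron formula \cite[Cor.~5.3]{MV} gives
\[
F_D(s)=\frac1{2\pi\I}\int_{1-\I x^3}^{1+\I x^3}F(s+z)D^z\frac{\dif z}z+O(x^{-2}).
\]
Moving the path to $\Re z=c-1/2+\eps/2-\sigma<0$, we pass the pole at $z=0$ and find
\[
T(s)\ll D^{c-1/2-\sigma}x^{O(\eps)}.
\]
The coefficients of $\zeta(s)T(s)$ are bounded by $\tau(n)$. Apply Perron's formula to this series, truncated at height $x$, and move the path to $\sigma=1/2+\eps$. By \eqref{eq:RH},
\[
\sum_{D<d\le x}f(d)\lfloor x/d\rfloor=T(1)x+O\bigl(x^{1/2+O(\eps)}D^{c-1}\bigr)=T(1)x+O\bigl(x^{c/2+O(\eps)}\bigr).
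\]
Adding the two parts proves the lemma.
\end{proof}

\begin{lemma}\label{lem:random}
Let $w$ be admissible. There are $\delta_p\in\{0,\operatorname{sgn}w(p)\}$ with the following property. The system containing each $p\in\PP$ exactly $1+\delta_p$ times has $\theta\le c$ and $\beta\le c/2$, and $\zeta_\MP=\zeta FU$ with $U$ holomorphic and zero-free for $\sigma>c/2$.
\end{lemma}

\begin{proof}
Choose the $\delta_p$ independently, with $\delta_p=\operatorname{sgn}w(p)$ with probability $|w(p)|$ and $\delta_p=0$ otherwise. Almost surely $\sum_p|\delta_p|p^{-\sigma}<\infty$ for all $\sigma>c$, so that $\theta\le c$. The variables $\xi_p=\delta_p-w(p)$ satisfy
\[
|\xi_p|\le1,\qquad\EE\,\xi_p=0,\qquad\EE|\xi_p|^j\le p^{c-1}\quad(j\ge2).
\]
Expanding the logarithms of the Euler factors, we obtain $\zeta_\MP=\zeta F\,\Xi R$ for $\sigma>1$, where
\[
\Xi(s)=\prod_p(1+\xi_pp^{-s})=\sum_d\frac{\xi(d)}{d^s},\qquad\log R(s)=\sum_p\sum_{j\ge2}\frac{\delta_p+(-w(p))^j+(-\xi_p)^j}{jp^{js}}.
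\]
Each numerator in $\log R$ has expected modulus at most $3p^{c-1}$. So, almost surely, $R$ is an absolutely convergent, zero-free Dirichlet series for $\sigma>c/2$. In the same half-plane, $\sum_p\xi_pp^{-s}$ and $\sum_p\xi_p^2p^{-2\sigma}$ converge almost surely, the former by Kolmogorov's theorem on series with summable variances. Hence $U=\Xi R$ is holomorphic and zero-free there.

It remains to count the integers. Fix $c/2<\sigma<1$. By Lemma~\ref{lem:template}, $\Delta(y)=N_0(y)-F(1)y$ is $O(y^\sigma)$ for all $y>0$. The summatory function of the coefficients of $\zeta F\Xi$ is
\[
N_1(x)=\sum_d\xi(d)N_0(x/d)=a_1x+\sum_d\xi(d)\Delta(x/d),\qquad a_1=F(1)\sum_d\frac{\xi(d)}d.
\]
The infinite series converge in mean square, as the $\xi(d)$ are orthogonal.

Let $\ell\ge1$, and let $d_1,\dots,d_{2\ell}$ be squarefree. The expectation of $\xi(d_1)\cdots\xi(d_{2\ell})$ vanishes if some prime divides exactly one $d_i$. Otherwise its modulus is at most $\prod_{p\mid d_1\cdots d_{2\ell}}p^{c-1}$. Expanding the partial sums and using Fatou's lemma, we get
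\[
\EE|N_1(x)-a_1x|^{2\ell}\ll x^{2\ell\sigma}\prod_p\Bigl(1+p^{c-1}\sum_{j=2}^{2\ell}\binom{2\ell}jp^{-j\sigma}\Bigr)\ll x^{2\ell\sigma}.
\]
By the Borel--Cantelli lemma, almost surely $N_1(x)=a_1x+O(x^{\sigma+1/\ell})$ for integers $x$, and hence for all $x\ge1$. Let $\sigma\to c/2$ and $\ell\to\infty$ along sequences. Convolving with the coefficients of $R$ then gives $N_\MP(x)=ax+O(x^{c/2+\eps})$. The constant $a$ is the residue $F(1)U(1)$ of $\zeta_\MP$ at $1$. It is non-zero, and therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
For (2), take $w(p)=-p^{c-1}$. Then $F(s)=1/\zeta(s+1-c)$, so $w$ is admissible by \eqref{eq:RH}. Lemma~\ref{lem:random} produces a subset of $\PP$ with $\theta\le c$, $\beta\le c/2$ and $\zeta_\MP(c)=0$. This zero and \eqref{eq:psi} give $\alpha=\theta=c$.

For (1) we use a smoothed version of the zero-producing factor of \cite{DMV}. Let $\phi\ge0$ be smooth and supported in $[1,2]$, with $\int\phi=1$. Put
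\[
G(z)=1-\int\phi(u)\e^{-zu}\dif u,\qquad V=(u\phi(u))*\sum_{n\ge0}\phi^{*n},
\]
where $*$ now denotes additive convolution and $\phi^{*0}$ is the unit mass at $0$. The measure $\sum_n\phi^{*n}$ counts the visits of a random walk with steps at least $1$, so it gives mass at most $2$ to every interval of length $1$. Hence $V$ is smooth and supported in $[1,\infty)$, and $V$ and each of its derivatives are bounded. For $\Re z>0$ the Laplace transform of $V$ is $G'/G$. Integrating, we find
\begin{equation}\label{eq:logG}
-\log G(z)=\int_1^\infty\frac{V(u)}u\e^{-zu}\dif u\qquad(\Re z>0).
\end{equation}
Also $G(0)=0$.

Let $L_0$ be large. For $k\ge1$ put $L_k=2^kL_0$, $\gamma_k=\exp(L_k^2)$ and $\rho_k=c-L_k^{-1/2}+\I\gamma_k$. Define
\[
w(p)=-\sum_{k\ge1}V\Bigl(\frac{\log p}{L_k}\Bigr)\bigl(p^{\rho_k-1}+p^{\overline{\rho_k}-1}\bigr).
\]
The $k$th term vanishes unless $\log p\ge L_k$. Thus $|w(p)|\le2\|V\|_\infty p^{c-1}\sum_k\exp(-\sqrt{L_k})\le p^{c-1}$. We claim that
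\begin{equation}\label{eq:Fproduct}
F(s)=\e^{J(s)}\prod_{k\ge1}G\bigl(L_k(s-\rho_k)\bigr)G\bigl(L_k(s-\overline{\rho_k})\bigr),
\end{equation}
where $J$ is holomorphic for $\sigma>c-1/2$, and $J(s)\ll(\log(|t|+3))^{1-\eps}$ for $\sigma\ge c-1/2+2\eps$ and small $\eps>0$.

To see this, let $L=L_k$, let $\rho$ be $\rho_k$ or $\overline{\rho_k}$, and put $z=s+1-\rho$. In the half-plane just mentioned, $\Re z\ge1/2+2\eps$. The function $v\mapsto V(v/L)\e^{-\eps v}/v$ is smooth and supported in $[L,\infty)$. It can be written as $\int_\R\Phi(y)\e^{-\I yv}\dif y$, and integration by parts gives $\Phi(y)\ll\e^{-\eps L}(1+|y|)^{-3}$. Formula \eqref{eq:logG} with $u=(\log x)/L$ shows that, for large $\sigma$,
\begin{align*}
\sum_n\frac{\Lambda(n)}{\log n}V\Bigl(\frac{\log n}L\Bigr)n^{-z}&+\log G\bigl(L(s-\rho)\bigr)\\
&=\sum_n\frac{\Lambda(n)}{\log n}V\Bigl(\frac{\log n}L\Bigr)n^{-z}-\int_1^\infty V\Bigl(\frac{\log x}L\Bigr)\frac{x^{-z}}{\log x}\dif x\\
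&=-\int_\R\Phi(y)\Bigl(\frac{\zeta'}\zeta(z-\eps+\I y)+\frac1{z-\eps+\I y-1}\Bigr)\dif y.
\end{align*}
By \eqref{eq:RH}, the last integral is holomorphic for $\Re z>1/2+\eps$. For $\Re z\ge1/2+2\eps$ it is
\[
\ll\e^{-\eps L}L^2\bigl(\log(|t|+3)\bigr)^{1-\eps}.
\]
The proper prime powers contribute $O(\e^{-\eps L})$ to the sum over $n$. Both bounds are summable over $k$. Finally, $\log F(s)-\sum_pw(p)p^{-s}$ is holomorphic and bounded for $\sigma\ge c-1/2+2\eps$. This proves \eqref{eq:Fproduct}.

For $\sigma\ge c-1/2$, integration by parts gives
\[
G\bigl(L_k(s-\rho)\bigr)-1\ll\frac{\e^{L_k}}{1+|t-\Im\rho|}.
\]
If $|t-\Im\rho|\ge\gamma_k/2$, this is $O(\exp(L_k-L_k^2))$. For given $t$ there is at most one other factor, and it is $O(\exp\sqrt{\log(2|t|)})$. So the product in \eqref{eq:Fproduct} converges locally uniformly and is $O((|t|+2)^\eps)$. It has no real zeros in this half-plane if $L_0$ is large. Thus $w$ is admissible, and $F(\rho_k)=0$ for all $k$.

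Let $\MP$ be the system provided by Lemma~\ref{lem:random}. It has $\beta\le c/2$ and $\theta\le c$, and $\zeta_\MP$ has no real zero in $(c/2,1)$. Since $H=FU$ vanishes at the $\rho_k$ and $\Re\rho_k\to c$, we get $\alpha=\theta=c$. Theorem~\ref{th:kappa} then forces $\kappa\ge c$.

For the reverse inequality, note that $r(n)\le\prod(\nu+1)$, the product being over $p^\nu\,\|\,n$ with $p\in\MQ$. Put $y=(\log n)^{1/(c+\eps)}$. The primes $p\le y$ contribute at most $(2\log n)^{Q(y)}=\exp(o(\log n/\log\log n))$. The other primes contribute at most $2^{\log n/\log y}$. Hence $\kappa\le c+\eps$ for every $\eps>0$.
\end{proof}

\begin{remark}\label{rem:open}\
\begin{enumerate}
\item The proof of Theorem~\ref{th:main} uses only that $\beta=0$ and $\kappa<1$. Conversely, $r=1*h$ shows that $\beta\le\theta$. So a free subsemigroup of $\N$ with $\beta<1$ has $\beta=0$ if and only if $\theta=0$.
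\item The ideal norms in a quadratic field have $\kappa=\theta=1$. This shows, without RH, that the first assertion of Theorem~\ref{th:kappa} fails at $\kappa=1$.
\item By Theorem~\ref{th:theta}, every integral system with $\beta=0$ has $\theta=0$ or $\theta=1$. This covers the whole class studied in \cite[Cor.~2]{Pi}. We do not know whether $\theta=1$ can occur. The example in Theorem~\ref{th:examples} with $c=1$ only achieves $\beta\le1/2$.
\item Integrality is essential in Lemmas~\ref{lem:relations} and~\ref{lem:fourier}. We leave open whether $N_\MP(x)=ax+O(1)$ forces RH when the generalized primes are arbitrary real numbers.
\end{enumerate}
\end{remark}

\end{document}
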